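\documentclass[10pt]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage[shortlabels]{enumitem}
\setlist[enumerate]{leftmargin=10mm,label=\rm{(\roman*)}}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\cO}{\mathscr{O}}
\newcommand{\cG}{\mathscr{G}}
\newcommand{\cB}{\mathscr{B}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fj}{\mathfrak{j}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
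\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm m}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\trdeg}{trdeg}

\title[Strong equivariant resolution for $T$-varieties]{Strong equivariant resolution of singularities for $T$-varieties in arbitrary characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let the ground field be algebraically closed, of any characteristic. We prove that a variety with a torus action of complexity at most two has a projective equivariant log resolution which is an isomorphism over the whole simple normal crossing locus. In complexity three, we construct projective equivariant log resolutions which preserve this locus wherever a given rational quotient is defined, except in finitely many fibres. The proof reaches a toroidal embedding by smooth blow-ups and then undoes them, by resolving normal cones of smaller complexity.
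\end{abstract}
\maketitle

\section{Introduction}

A \emph{variety} is an integral separated scheme of finite type over an algebraically closed field $k$. A resolution of singularities $W\to X$ is called \emph{strong} if it is an isomorphism over the smooth locus of $X$ and the inverse image of the singular locus is a simple normal crossing (SNC) divisor. This is the form of resolution needed, for instance, to compactify a given smooth variety.

In characteristic zero, strong resolutions exist by Hironaka \cite{Hir64}. In positive characteristic they exist for surfaces \cite{Lip78} and, by Cossart and Piltant, for threefolds \cite{CP08,CP09,CP19}; the construction for threefolds is not known to be equivariant. Perry and Schreieder \cite{PS26} have recently reported on resolution when the characteristic is large compared with the dimension. Equivariant resolutions preserving the smooth locus are known in every characteristic for toric and locally binomial varieties \cite{KKMSD73,BM06,Wlo22}, and, by Brion \cite{Bri24}, when all non-empty closed stable subsets have codimension at most two.

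Let $T$ be an algebraic torus. The \emph{complexity} of a $T$-variety is the codimension of a general orbit. Building on \cite{AH06,LS13}, Mart\'inez-N\'u\~nez \cite[Theorem 1.1]{MN26} proved that every $T$-variety $X$ of complexity at most three receives an equivariant proper birational morphism from a smooth variety. Its projectivity is left open in \cite[Remark 4.10]{MN26}. It is also not strong in general, because its source maps to a model of $k(X)^T$. For example, the origin of $\A^2$, with the scalar action of $\Gm$, gets blown up.

\subsection*{Main results.}
We call $(W,Z)$ an \emph{SNC pair} if $W$ is smooth and $Z$ is the support of an SNC divisor, possibly empty.

\begin{definition}
A \emph{triple} $(X,Z,U)$ consists of a $T$-variety $X$, a $T$-stable closed subset $Z\subsetneq X$, and a non-empty $T$-stable open subset $U$ such that $(U,Z\cap U)$ is an SNC pair. A \emph{resolution} of the triple is the blow-up $f:W\to X$ of a $T$-stable ideal which is trivial on $U$, such that $\bigl(W,f^{-1}(Z\cup(X\smallsetminus U))\bigr)$ is an SNC pair.
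\end{definition}

If $Z=\emptyset$ and $U$ is the smooth locus, this is a projective equivariant strong resolution of $X$.

\begin{theorem}\label{thm:two}
Every triple of complexity at most two has a resolution.
\end{theorem}

\begin{theorem}\label{thm:three}
Let $(X,Z,U)$ be a triple of complexity three, and let $q:U\to Q$ be an invariant dominant morphism to a normal quasi-projective variety with $k(Q)=k(X)^T$. Then there is a finite set $S\subset Q$ such that $(X,Z,U\smallsetminus q^{-1}(S))$ has a resolution. One can choose $S$ so that no fibre $q^{-1}(s)$, $s\in S$, is closed in $X$.
\end{theorem}

Neither theorem restricts the dimension or the characteristic, and $X$ need not be normal or quasi-projective. The first item below answers the question in \cite[Remark 4.10]{MN26}.

\begin{corollary}\label{cor:main}
\begin{enumerate}
\item Every $T$-variety of complexity at most three, with a proper closed $T$-stable subset, has a projective equivariant log resolution.
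\item Every smooth $T$-variety of complexity at most two has a smooth equivariant completion with SNC boundary.
\item Let $X$ be normal and affine of complexity three, with $\Frac\cO(X)^T=k(X)^T$. There are a finite set of closed orbits in the singular locus and a projective equivariant resolution which is an isomorphism over every smooth point whose orbit closure contains none of them.
\item A triple of complexity three has a resolution if all orbits in $X$ have the same dimension.
\end{enumerate}
\end{corollary}

Complexity four includes arbitrary fourfolds. The natural statement in the range of \cite{MN26} would be that every triple of complexity three has a resolution. We do not prove this; see Section~\ref{sec:remaining}.

\subsection*{Sketch of the proof.}
Suppose first that $X$ maps to a model $Q$ of $k(X)^T$. We make $U$ toroidal by blowing up smooth centres of codimension two, chosen as in the algorithms of De Concini--Procesi \cite{DCP85} and Goward \cite{Gow05}. This uses the birational geometry of surfaces at the points of codimension two of $Q$, and it is the reason for the set $S$. The result extends over $X$ by the toroidal construction of \cite{LS13,MN26}.

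We then undo the blow-ups one at a time. After a high dilatation along a centre, the variety is approximated by the normal cone of that centre. The cone has an additional $\Gm$-action and smaller complexity, so it can be resolved by induction, and we transfer its resolution back. The dilatations are those of N\'eron smoothening \cite[Chapter 3]{BLR90}. For threefolds without a group action, the passage from a smooth projective model to a resolution preserving the smooth locus is due to Cossart \cite{Cos92}.

The same transfer reduces Theorem~\ref{thm:two} to the case where a morphism to $Q$ exists.

\subsection*{Notation and conventions.}
Subvarieties, ideals and divisors of $T$-varieties are $T$-stable, and morphisms are equivariant, except in explicitly local computations. Actions need not be effective. Whenever we use the character lattice $M$, we first replace $T$ by the quotient which acts effectively. We put $K:=k(X)^T$ and $c:=\trdeg_kK$, which is the complexity. We choose semi-invariant rational functions $\chi^m$, $m\in M$, with $\chi^{m+m'}=\chi^m\chi^{m'}$, so that $k(X)=K(M)$. A valuation $w$ of $k(X)$ is \emph{stable} if $w(\sum f_m\chi^m)=\min w(f_m\chi^m)$ for $f_m\in K$. A Cartier divisor and its pull-backs are denoted by the same letter.

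\subsection*{Layout of the paper.}
Section~\ref{sec:recall} collects the facts we use. Section~\ref{sec:cones} proves the transfer from normal cones and shows how to undo blow-ups. Section~\ref{sec:quotient} treats varieties with a quotient morphism, and Section~\ref{sec:general} proves the main results. Section~\ref{sec:remaining} discusses the case left open.

\section{Brief recall on blow-ups and $T$-varieties}\label{sec:recall}

\subsection{Admissible blow-ups.}
A blow-up of $X$ is \emph{$U$-admissible} if its ideal is trivial on $U$. Triples pull back along such blow-ups. We use the following standard facts.
\begin{enumerate}[label=(B\arabic*)]
\item Let $f:X'=\Bl_\fa X\to X$, and let $\fa'$ be an ideal on $X'$. Then $\Bl_{\fa'}X'=\Bl_{\fa\fa''}X$, where $\fa'':=\fa^n\cap f_*(\fa^n\fa')$ and $n\gg0$. The ideal $\fa''$ equals $\fa^n$ outside $f(V(\fa'))$. In particular, admissible blow-ups are closed under composition.
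\item An ideal on an open subset extends to an ideal on $X$ whose zero locus is the closure of the given one.
\item If $X$ is normal, the normalized blow-up of $\fa$ is the blow-up of the integral closure $\overline{\fa^n}$, for suitable $n$. In general, the normalized blow-up of the conductor $\fc$ is the blow-up of $\fc\cdot\overline{\fc^n}\subset\cO_X$, the closure being taken on the normalization. So every triple has a normal admissible blow-up.
\item If $f:W\to X$ is projective and birational and $H$ is $f$-ample, then $W$ is the blow-up of the fractional ideal $f_*\cO(nH)$ for $n\gg0$.
\item A rational map from $X$ to a projective variety is given by a fractional ideal $\mathfrak f$. Blowing up the ideal $\mathfrak f\cdot\mathfrak f^{-1}$ makes it a morphism, and this ideal is trivial where the map is defined.
\end{enumerate}
A triple is \emph{prepared} if $X\smallsetminus U$ is contained in $Z$ and is the support of an effective Cartier divisor, always denoted by $D$. To resolve a triple, we may assume that it is normal and prepared. On a prepared triple, a fractional ideal which is an ideal over $U$ becomes an ideal after multiplication by a power of $\cO(-D)$, and this does not change its blow-up.

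The next lemma is a simple case of the localization argument of Temkin \cite{Tem08}.

\begin{lemma}\label{lem:cover}
Let $(X,Z,U)$ be a triple and let $X_1,\dots,X_r$ be open subsets covering $X\smallsetminus U$. If every triple on a blow-up of some $X_i$ has a resolution, then so does $(X,Z,U)$.
\end{lemma}

\begin{proof}
We may assume $X\smallsetminus U\subset Z$. Resolve the restriction to $X_1$ and extend the ideal by (B2). The blow-up is $U$-admissible, and the new pair is SNC over $U\cup X_1$. Take the inverse image of $U\cup X_1$ as the new open subset, continue with $X_2,\dots,X_r$, and conclude by (B1).
\end{proof}

\subsection{Known resolution theorems.}
By \emph{toroidal} we mean a toroidal embedding without self-intersection.
\begin{enumerate}[label=(R\arabic*)]
\item Let $Q$ be a normal projective variety of dimension at most three and let $\Delta\subsetneq Q$ be closed. There is an ideal $\fq$ with $\Delta\subset V(\fq)$ such that $Y:=\Bl_\fq Q$ and $B:=V(\fq\cO_Y)$ form an SNC pair. If $\dim Q=3$ and $S\subset Q$ is finite, we can change $\fq$, without changing $(Y,B)$ over $Q\smallsetminus S$, so that $S\subset V(\fq)$ and $I_S\cO_Y$ is invertible.

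This follows from (B1), from the existence of a projective resolution of $Q$ (\cite{CP08,CP09}; see also \cite[Corollary 3]{KW21}), and from \cite[Theorems 1.2 and 1.3]{Cut09}. By the latter theorems, on a smooth threefold a divisor can be made SNC, and an ideal invertible, by smooth blow-ups over the locus where it is not so already.
\item A variety which is locally \'etale over toric varieties has a canonical projective resolution, which is an isomorphism over the smooth locus and commutes with smooth morphisms \cite[Theorem 1.0.1]{Wlo22}. In particular, it is equivariant for torus actions.
\item A toroidal variety has a toroidal resolution which is the blow-up of a monomial ideal that is trivial on the smooth locus. One makes star subdivisions at interior lattice points of non-regular cones only: first of all these cones, by decreasing dimension, and then so as to lower multiplicities \cite[Chapter II, \S2]{KKMSD73}.
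\end{enumerate}

\subsection{Stable points.}\label{sec:stable}
A point $\xi$ of a normal $T$-variety $X$ is \emph{stable} if its closure is. The semi-invariants in $\cO_{X,\xi}$ span an $M$-graded ring $A_\xi$, which is a homogeneous localization of the ring of a stable affine neighbourhood \cite{Sum74}. Its part of degree zero is the normal local ring
\[
R_\xi:=\cO_{X,\xi}\cap K.
\]
This ring is essentially of finite type over $k$, and its residue field is $\kappa:=k(\xi)^T$. Hence subvarieties of $X$ have complexity at most $c$. We call a prime divisor \emph{vertical} if its valuation is non-trivial on $K$; it then has complexity less than $c$.

Let $M_\xi\subset M$ be the group of degrees of the homogeneous units of $A_\xi$. Suppose that $X$ is smooth. The homogeneous maximal ideal of $A_\xi$ is generated by homogeneous regular parameters $x_1,\dots,x_s$ of $\cO_{X,\xi}$, which we may choose to include the equations of a given SNC divisor. A \emph{monomial} is a product $ux^a$, where $u$ is a homogeneous unit. Put
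\[
\Lambda_\xi:=\{a\in\Z^s\mid\deg x^a\in M_\xi\},
\]
and let $p_1,\dots,p_s\in\Lambda_\xi^\vee$ be the coordinate functions. For a cocharacter $\lambda$, let $w_\lambda$ be the stable valuation which is trivial on $K$ and satisfies $w_\lambda(\chi^m)=\langle m,\lambda\rangle$.

\begin{lemma}\label{lem:local}
Let $\xi$ be a stable point of a smooth $T$-variety.
\begin{enumerate}
\item Each graded piece of $A_\xi$, or of a monomial ideal of $A_\xi$, is generated over $R_\xi$ by monomials.
\item If $w_\lambda\geq0$ on $\cO_{X,\xi}$, then its valuation ideals are generated by monomials.
\item Suppose $\Frac R_\xi=K$. Then $\dim R_\xi=c-\trdeg_k\kappa=\rk\Lambda_\xi$, and $R_\xi$ is essentially \'etale over the local ring at the fixed point of the toric variety of the cone $\sum\Q_{\geq0}p_l$, over a subfield of $R_\xi$. The monomial valuation of $\cO_{X,\xi}$ with weights $w_l\geq0$ restricts on $K$ to the toric valuation $\sum w_lp_l$.
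\end{enumerate}
\end{lemma}

\begin{proof}
Let $J$ be the ideal generated by the monomials of degree $m$. A homogeneous element is either a unit or a homogeneous combination of the $x_l$. By iteration, $(A_\xi)_m\subset J+(x_1,\dots,x_s)^n$ for all $n$. So $(A_\xi)_m\subset J$ by Krull's intersection theorem, which gives (i). The valuation ideals in (ii) are generated by graded pieces of $A_\xi$, so (ii) follows.

By (i), the map $\Z^s\to M/M_\xi$ is surjective. Since $\dim X=c+\rk M$ and $\dim X-s=\trdeg_k\kappa+\rk M_\xi$, we obtain the formulas in (iii). Put $P:=\Lambda_\xi\cap\Z^s_{\geq0}$, and choose multiplicatively a monomial $u_ax^a$ of degree zero for each $a\in P$. Let $t$ be a lift to $R_\xi$ of a separating transcendence basis of $\kappa$. By (i), the elements of $P\smallsetminus\{0\}$ generate the maximal ideal of $R_\xi$, so $k(t)[P]\to R_\xi$ is unramified. Comparing dimensions, $P$ has full rank and the map is injective. Since $k(t)[P]$ is normal, the map is essentially \'etale. The last assertion is (i), applied to the valuation ideals.
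\end{proof}

\section{Resolution via normal cones}\label{sec:cones}

In this section $(X,Z,U)$ is a prepared triple, not necessarily normal, and $\pi$ is a local equation of $D$. A smooth subvariety $F\subset U$ \emph{has normal crossings with $Z$} if it is locally defined by part of a coordinate system which contains the equations of the components $Z_\alpha$ of $Z\cap U$.

\subsection{Dilatations.}\label{sec:dilatations}
Let $F\subsetneq U$ be a smooth closed subvariety having normal crossings with $Z$, and let $\fn$ be an ideal on $X$ with $\fn|_U=I_F$. Let $\cG=\bigoplus\cG_j$ be the quotient of $\bigoplus\fn^j/\fn^{j+1}$ by the sections supported on $D$, and put
\[
C:=\Spec_X\cG,\qquad C_0:=V(\cG_{>0})\subset C.
\]
Then $C$ is a $T\times\Gm$-variety of dimension $\dim X$, and over $U$ it is the normal bundle of $F$. Its complexity is that of the exceptional divisor of $\Bl_FU$. The initial form of an equation of $Z_\alpha$ defines a smooth divisor $Z_{\alpha,C}$, possibly empty, in the normal bundle. Let $Z_C\subset C$ be the union of these divisors and the inverse image of $D$.

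For $N\geq1$, let $X_N$ be the blow-up of $\fn+\cO(-ND)$, and let $\fd$ be the resulting invertible ideal on $X_N$. This blow-up is $U$-admissible. Let $V_N\subset X_N$ be the open subset where $\fd=\cO(-ND)$. Over $\Spec A\subset X$, it is the spectrum of $A_N:=A[\fn/\pi^N]$. It contains $U$ and the closed subset
\[
F_N:=V(\fn\fd^{-1})\subset X_N,
\]
which in turn contains $F$.

The maps $\fn^j\to A_N$, $g\mapsto g/\pi^{Nj}$, induce a surjection from $\bigoplus\fn^j/\fn^{j+1}$ onto $A_N/\pi^N$. The sections supported on $D$ are killed by a power $\pi^e$ which does not depend on $N$. Since $A_N$ is a domain, they map into $\pi^{N-e}A_N$, and we obtain a surjection
\[
\theta:\cG\longrightarrow A_N/\pi^{N-e}.
\]
Let $\fb\subset\cG$ be a homogeneous ideal containing a power of $\cO(-D)$. For $N\gg0$, let $\fb_N\subset A_N$ be the inverse image of $\theta(\fb)$. As $\fb$ is homogeneous, this does not depend on the choice of $\pi$, and it defines a stable ideal on $V_N$ which is trivial on $U$. Ideals containing a fixed power of $\pi$ are determined modulo $\pi^{N-e}$ for large $N$. Hence, for $N\gg0$, we have $(\fb\fb')_N=\fb_N\fb'_N$; and if $\fb=\fb'$ outside $C_0$, then $\fb_N=\fb'_N$ outside $F_N$.

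\begin{proposition}\label{prop:transfer}
Suppose that $\tilde C:=\Bl_\fb C$ and the inverse image of $Z_C$ form an SNC pair. Then, for all $N\gg0$, so do $\tilde V:=\Bl_{\fb_N}V_N$ and the inverse image of $Z$.
\end{proposition}

\begin{proof}
We work over the members $\Spec A$ of a finite affine cover on which $D$ is principal. Choose generators $b_0,\dots,b_r$ of $\fb$, one of which is a power of $\pi$. Lift their images under $\theta$ to $b_i'\in A_N$, keeping that power of $\pi$. The $b_i'$ generate $\fb_N$. By symmetry, it suffices to compare the charts $\cG':=\cG[\fb/b_0]$ and $A':=A_N[\fb_N/b_0']$.

\emph{Step 1: comparison of the charts.} Both $\cG'$ and $A'/\pi^{N-e}$ are quotients of
\[
\cG[t_1,\dots,t_r]/(b_0t_i-b_i).
\]
In this ring $b_0$ divides a power of $\pi$, so the kernel of the map to $\cG'$ is killed by some $\pi^{e'}$, with $e'$ independent of $N$. As before, we get a surjection
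\begin{equation}\label{eq:surjection}
\cG'\longrightarrow A'/\pi^n,\qquad n:=N-e-e'.
\end{equation}
There is nothing to prove over $U$. Let $x$ be a closed point of $\Spec A'$ with $\pi(x)=0$, and let $y\in\tilde C$ be the point given by \eqref{eq:surjection}. For $n\geq2$, the map $\fm_y/\fm_y^2\to\fm_x/\fm_x^2$ is surjective. Since $\dim\tilde V=\dim\tilde C$, the variety $\tilde V$ is smooth at $x$, and any lifts $z_l'$ of regular parameters $z_l$ at $y$ are regular parameters at $x$. We choose the $z_l$ to include the equations of the SNC divisor on $\tilde C$.

\emph{Step 2: the divisor $D$.} At $y$ we have $\pi=u\prod z_l^{a_l}$, with $u$ a unit. At $x$ this gives $\pi\equiv u'\prod z_l'^{a_l}$ modulo $\pi^2$. Hence $\pi$ is a unit times $\prod z_l'^{a_l}$.

\emph{Step 3: the other components.} Let $J\subset A$, $J'\subset A'$ and $\tilde J\subset\cG'$ be the ideals of the closures of $Z_\alpha$, $Z_\alpha$ and $Z_{\alpha,C}$, respectively. The initial forms of elements of $J$ define $Z_{\alpha,C}$ over $U$. So the ideal which they generate in $\cG'$ contains $\pi^d\tilde J$, for some $d$ independent of $N$. Under \eqref{eq:surjection}, they map to classes of elements $g/\pi^{Nj}\in J'$.

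The closure of $Z_{\alpha,C}$ is smooth: two of its components do not meet over $U$, and in an SNC divisor their intersection cannot lie in the components of $D$. Thus $\tilde J$ is generated at $y$ by an element $h$ which is either $1$ or some $z_l$ with $a_l=0$. For its lift $h'$ we have $\pi^dh'\in J'+(\pi^n)$ at $x$. Since $\pi$ is not a zero divisor modulo $J'$, the ideal $J'$ contains an element congruent to $h'$ modulo $\pi^{n-d}$. Take $n\geq d+2$. If the closure of $Z_\alpha$ passes through $x$, it is then defined by a parameter congruent to $z_l'$ modulo $\fm_x^2$. Different indices $\alpha$ give different indices $l$, so the pair is SNC at $x$.
\end{proof}

\subsection{Smoothing along a subvariety.}

\begin{corollary}\label{cor:smoothing}
Let $F$ be as above, and suppose that every triple on a blow-up of its closure $\bar F$ has a resolution. Then there is a $U$-admissible blow-up of $X$ on which the pair is SNC in a neighbourhood of the closure of $F$.
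\end{corollary}

\begin{proof}
Let $I$ be the ideal of $\bar F$, and let $J_1,\dots,J_r$ be the ideals of the components of $Z$ containing $F$. For an ideal $J$ vanishing on $F$, denote by $[J]$ its image in the conormal space at the generic point of $F$. This is a torsion-free coherent sheaf on $\bar F$. Let $\mathscr M$ be the image of $[I]$ in the quotient of the conormal space by the span of the $[J_\alpha]$.

Blowing up Fitting ideals on $\bar F$ makes $\mathscr M$ and the $[J_\alpha]$ locally free modulo torsion. Next, resolve the triple given by $F$ and the divisor cut on it by the remaining components of $Z$. The composite $F'\to\bar F$ is the blow-up of an ideal which is trivial on $F$. Blow up the inverse image of this ideal in $\cO_X$, and replace $I$ and the $J_\alpha$ by their extensions. We may thus assume that $\bar F=F'$ and that $\mathscr M$ and the $[J_\alpha]$ are locally free.

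Put $\fn:=\sum J_\alpha+I\cdot\cO(-dD)$. For $d\gg0$, the kernel of $[I](-dD)\to\mathscr M(-dD)$ lies in $\bigoplus[J_\alpha]$. So $\cG_1=[\fn]$ is an extension of $\mathscr M(-dD)$ by $\bigoplus[J_\alpha]$. Hence $C=\Spec\Sym\cG_1$ is a vector bundle on $F'$, in which the $[J_\alpha]$ define independent hyperplane subbundles. Therefore $(C,Z_C)$ is SNC. By Proposition~\ref{prop:transfer} with $\fb=\cG$, the pair on $X_N$ is SNC on $V_N$, and $V_N$ contains the closure of $F$.
\end{proof}

\subsection{Undoing blow-ups.}\label{sec:undo}
In this subsection we assume that \emph{every triple of complexity less than $c$, for any torus, has a resolution.}

A \emph{model} is an SNC pair $(W,Z_W)$ with a projective birational morphism $f:W\to X$ such that $f^{-1}(Z)\subset Z_W$. We put $W_U:=f^{-1}(U)$. A \emph{refinement} of a model is a resolution of $(W,Z_W,W_U)$. The words \emph{ample} and \emph{generated} (by sections) are meant relative to $X$, or to $U$ for divisors on $W_U$. An ample $\Q$-divisor on $W$ gives one on each refinement, with the same restriction to $W_U$, by subtracting a small multiple of the exceptional Cartier divisor.

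We will use the following observation twice. Let $E$ be a component of $Z_W$, and let $D'$ be an effective divisor supported on the other components. Then
\begin{equation}\label{eq:toroidal}
\Bl_{\cO(-E)+\cO(-D')}W\ \text{ is toroidal, with boundary the inverse image of }Z_W.
\end{equation}
Indeed, if $z$ and $\mu$ are equations of $E$ and $D'$, then the two charts are $z=z'\mu$ and $\mu=z\mu'$.

The first lemma keeps track of projectivity.

\begin{lemma}\label{lem:extend}
Let $(W,Z_W)$ be a model.
\begin{enumerate}
\item Let $E$ be a vertical component of $Z_W$ meeting $W_U$, and let $H$ be a generated divisor on $W$. Let $a_1,\dots,a_r\geq0$ be integers such that each $H+a_iE$ is generated on $W_U$. Then the divisors $(H+a_iE)|_{W_U}$ extend to generated divisors on a common refinement.
\item Let $H$ be an ample $\Q$-divisor on $W$, and let $G$ be an effective $\Q$-divisor supported on vertical components of $Z_W$. If $(H+G)|_{W_U}$ is ample, then it extends to an ample $\Q$-divisor on a refinement.
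\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Proof of (i).} The base ideal $\fl_i$ of $H+a_iE$ contains $\cO(-a_iE)$ and a power of $\cO(-D)$. Apply Section~\ref{sec:dilatations} to $(W,Z_W,W_U)$, with $F=E\cap W_U$ and $\fn=\cO(-E)$. Then $C$ is the normal bundle of $E$, the pair $(C,Z_C)$ is SNC, and its complexity is less than $c$. The ideals $\fb_i:=\fl_i\cG+\cG_{\geq a_i}$ are trivial outside $C_0\cap D$. By our assumption and (B1), there is a homogeneous ideal $\fb=\fb'\prod\fb_i$, trivial outside $C_0\cap D$, to which Proposition~\ref{prop:transfer} applies.

The ideal $\fb_N$ is trivial outside $F_N$, so it extends trivially to $W_N$. Its blow-up is SNC over $V_N$, and it is toroidal outside $F_N$ by \eqref{eq:toroidal}. Applying (R3) there, we obtain a refinement $W'$. On $W'$, the ideal
\[
\cO(-a_iE)+\fl_i\cdot\cO(-a_iND)
\]
is invertible: it equals $\pi^{a_iN}(\fb_i)_N$ on $V_N$, and $\cO(-a_iE)$ on $W_N\smallsetminus F_N$. This ideal is trivial over $U$, and it is the base ideal of the subsystem
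\[
f_*\cO(H)+f_*\cO(H+a_iE)\cdot\cO(-a_iND)
\]
of $H+a_iE$. The moving part of this subsystem on $W'$ is the required extension.

\emph{Proof of (ii).} We may discard the components of $G$ which miss $W_U$. Suppose first that $G=aE$. Choose $a'>a$ such that $H+a'E$ is still ample on $W_U$. By (i), after clearing denominators, its restriction to $W_U$ has a semiample extension on a refinement. Take a convex combination of this extension with an ample extension of $H|_{W_U}$.

In general, pass from $H$ to $H+G$ by adding $G/n$ repeatedly, one component at a time. For large $n$, all the intermediate divisors are ample on $W_U$, because ampleness is an open and convex condition. So the first case applies at each step.
\end{proof}

\begin{lemma}\label{lem:contract}
Let $F\subset U$ be a smooth closed subvariety of codimension at least two which has normal crossings with $Z$. Let $(W,Z_W)$ be a model with $W_U=\Bl_FU$ and $Z_W=f^{-1}(Z)\cup E$, where $E$ is the closure of the exceptional divisor of $\Bl_FU$. Suppose that $E$ is vertical, and that there are ideals $\fj,\fn$ on $X$ and an integer $a>0$ such that
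\[
W=\Bl_\fj X,\qquad \fj|_U=I_F^a,\qquad \fn|_U=I_F,\qquad \fn\cO_W\text{ is invertible}.
\]
Then $(X,Z,U)$ has a resolution.
\end{lemma}

\begin{proof}
After multiplying $\fj$ by a power of $\cO(-D)$, we have $\fn^a\cO(-dD)\subset\fj\subset\fn^a$ for some $d$. Form the cone $C$ of $\fn$; it has complexity less than $c$. Let $\bar\fj\subset\cG$ be the ideal generated by the image of $\fj$ in $\cG_a$.

We claim that $\Bl_{\bar\fj}C$ is the line bundle $\Spec_E\Sym(\fn\cO_W|_E)$. Let $g\in\fj$ have non-zero image $\bar g\in\cG_a$. On the chart of $W$ given by $g$, the ring of $E$ is generated over $\cG_0$ by the quotients $\bar h/\bar g$, $h\in\fj$. The corresponding chart of $\Bl_{\bar\fj}C$ is obtained by further adjoining $\cG_1$, which generates the invertible sheaf $\fn\cO_W|_E$. This proves the claim. The inverse image of $C_0$ is the zero section. Outside it, the inverse image of $Z_C$ is the pull-back of the SNC divisor $(Z_W-E)|_E$.

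Put $\fb_0:=\bar\fj+\cG(-dD)$. This ideal is trivial over $U$ and equals $\bar\fj$ outside $C_0$. Hence the pair on $\Bl_{\fb_0}C$ is SNC outside the inverse image of $C_0\cap D$. By our assumption and (B1), Proposition~\ref{prop:transfer} applies to a homogeneous ideal $\fb$ which equals a power $\fb_0^n$ outside $C_0\cap D$.

Take $N\gg0$. We have $(\fb_0)_N=\fj\fd^{-a}+\cO(-dD)$, which equals $\fj\fd^{-a}$ outside $F_N$. Thus $\fb_N$ on $V_N$ and $(\fj\fd^{-a})^n$ on $X_N\smallsetminus F_N$ glue to an ideal on $X_N$ which is trivial on $U$. Let $X'$ be its blow-up. The pair on $X'$ is SNC over $V_N$. Over $X_N\smallsetminus F_N$, the variety $X'$ is an open subset of the blow-up of $W$ along $\fn\cO_W+\cO(-ND)$.

Write $\fn\cO_W=\cO(-E-D_1)$, with $D_1\leq ND$. By \eqref{eq:toroidal} with $D'=ND-D_1$, this open subset is toroidal. Its boundary is the inverse image of $Z$, since the strict transform of $E$ maps into $F_N$. We conclude by (R3) and (B1).
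\end{proof}

\begin{definition}
A \emph{vertical tower} is a sequence of SNC pairs
\[
(U_m,Z_m)\longrightarrow\cdots\longrightarrow(U_0,Z_0)=(U,Z\cap U)
\]
with the following properties. The variety $U_{i+1}$ is the blow-up of a smooth closed subvariety $F_i\subset U_i$ of codimension at least two which has normal crossings with $Z_i$; the exceptional divisor is vertical; and $Z_{i+1}$ is the inverse image of $Z_i\cup F_i$.

We say that $U_i$ \emph{extends} if, for every ample $\Q$-divisor $H$ on $U_i$ which is exceptional over $U$, there is a model restricting to $(U_i,Z_i)$ over $U$ on which $H$ extends to an ample $\Q$-divisor.
\end{definition}

\begin{proposition}\label{prop:descent}
If the top $U_m$ of a vertical tower extends, then $(X,Z,U)$ has a resolution.
\end{proposition}

\begin{proof}
Suppose that $U_0$ extends. Taking $H=0$ gives a model with an ample divisor supported over $D$, and this model is a resolution by (B4). It therefore suffices to show that $U_i$ extends if $U_{i+1}$ does.

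Let $H$ be ample and exceptional on $U_i$. Write $F$ for the centre and $E$ for the exceptional divisor of $U_{i+1}\to U_i$. The divisor $H-\varepsilon E$ is ample for small $\varepsilon>0$. After scaling, we may assume that $H$ is very ample, that $I_F\cdot\cO(H)$ is generated, and that $H-aE$ extends to an ample generated divisor on a model, for some integer $a\geq1$. By Lemma~\ref{lem:extend}(i), there is a refinement $f:W\to X$ on which $H$ and $H-E$ extend to generated divisors $L_0$ and $L_1$. Let $H'$ be an ample extension of $H-aE$ to $W$.

Let $g:W\to X^\flat$ be the morphism onto the image of $W$ in $\PP_X(f_*\cO(L_0))$. Over $U$, the variety $X^\flat$ equals $U_i$, and $L_0$ is the pull-back of an ample Cartier divisor $H^\flat$ on $X^\flat$ which extends $H$. For $n$ large and divisible, and then $d\gg0$, put
\[
\fn:=f_*\cO(L_1)\cdot\cO_{X^\flat}(-H^\flat-dD),\qquad
\fj:=g_*\cO\bigl(n(H'-L_0)-dD\bigr).
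\]
These are ideals on $X^\flat$, and they restrict to $I_F$ and $I_F^{na}$ on $U_i$. Moreover, $\fn\cO_W$ is invertible, and $W=\Bl_\fj X^\flat$ by (B4). By Lemma~\ref{lem:contract}, the triple $(X^\flat,\bar Z_i\cup D,U_i)$ has a resolution. On it, $H^\flat$ minus a small multiple of the exceptional Cartier divisor is an ample extension of $H$.
\end{proof}

\section{Resolution via toroidal embeddings for $T$-varieties with a quotient morphism}\label{sec:quotient}

In this section $(X,Z,U)$ is a normal prepared triple of complexity $c\leq3$, and $q:X\to Q$ is an invariant dominant morphism to a normal projective variety with $k(Q)=K$.

\subsection{The toroidal model.}\label{sec:model}
Cover $X$ by finitely many stable affine open subsets. For each of them, choose homogeneous generators $f_i\chi^{m_i}$ of its ring, including a non-zero one which vanishes on $Z$. Let $\fq$ and $(Y,B)$ be given by (R1), for a closed subset $\Delta$ containing the divisors of all the $f_i\in K$. Let $X_Y$ be the normalized blow-up of $\fq\cO_X$.

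The variety $X_Y$ is covered by the spectra of the normalizations of the rings $\cO(V)[f_i\chi^{m_i}]$, with $V\subset Y$ affine and small. Each $f_i$ is a unit times a Laurent monomial in the equations $y_1,\dots,y_r$ of $B$ on $V$. So these charts have the form $V\times_{\A^r}X_\sigma$, where $X_\sigma$ is toric and $V\to\A^r$ is smooth. As in \cite[Proposition 3.4]{MN26}, it follows that $X_Y$ is toroidal, with interior an open subset of $(Y\smallsetminus B)\times T$. Its boundary contains the inverse image of $Z$.

Let $\cB$ be the set of divisorial valuations of $K$ which are monomial with respect to $(Y,B)$, taken up to scaling. By the description of the charts, a stable valuation with a centre on $X_Y$ whose restriction to $K$ lies in $\cB$ is monomial on $X_Y$. Moreover:
\begin{enumerate}[label=$(*)$]
\item The valuation of a vertical prime divisor restricts on $K$ either to a member of $\cB$ or to the normalized valuation of a prime divisor of $Q$.
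\end{enumerate}
This holds for the divisors of $X_Y$, according as they lie in the boundary or not. Hence it holds for those of $U$.

\subsection{Points of codimension two.}
Let $\fp\in Q$ be one of the finitely many points of codimension two over which $Y\to Q$ is not an isomorphism. Put $O:=\cO_{Q,\fp}$. The surface $Y_O:=Y\times_Q\Spec O$ is obtained from the minimal resolution $Y_0$ of $\Spec O$ by a chain of point blow-ups $Y_0\leftarrow Y_1\leftarrow\cdots\leftarrow Y_O$; see \cite{Lip69,Lip78}. All its curves over $\fp$ belong to $\cB$.

By a \emph{regular point} we mean a two-dimensional regular local ring with fraction field $K$ which dominates $O$ and is essentially of finite type over it. It dominates a closed point of $Y_0$, so it is an iterated quadratic transform of that point \cite[Theorem 3]{Abh56}.

\begin{lemma}\label{lem:closure}
Let $O'$ be a regular point. Suppose that a member of $\cB$ dominates $O'$, or that two distinct prime divisors of $\Spec O'$ belong to $\cB$. Then $\ord_{O'}\in\cB$.
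\end{lemma}

\begin{proof}
After blowing up nodes of the boundary of $Y_O$, we may assume that these members of $\cB$ are boundary components. If $O'$ is one of the points blown up in $Y_O\to Y_0$, we are done. Otherwise it dominates a closed point $y\in Y_O$, which rules out the first hypothesis. Under the second, $y$ is a node. Blowing up $y$ separates the two branches, so $O'=\cO_{Y_O,y}$, and its order valuation is monomial.
\end{proof}

\begin{proposition}\label{prop:tower}
There are a finite set $S\subset Q$, empty if $c\leq2$, and a vertical tower $U_m\to\cdots\to U_0=U\smallsetminus q^{-1}(S)$ such that $U_m\to Y$ is a morphism and the valuations of all exceptional divisors restrict to members of $\cB$.
\end{proposition}

\begin{proof}
If $c\leq1$, then $Y=Q$ and there is nothing to do. Otherwise we treat the points $\fp$ one after another. It suffices to make the map to $Y$ defined at all stable points over them. The indeterminacy locus, which is closed and stable, is then empty if $c=2$. If $c=3$, it lies over finitely many closed points, which we put into $S$.

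Suppose that part of the tower has been built, and denote its top by $(U',Z')$. Property $(*)$ holds on $U'$. Let $\xi\in U'$ be a stable point over $\fp$. Then $R_\xi$ dominates $O$ and has dimension at most two. We say that a curve $\Gamma$ of $Y_O$ over $\fp$ is \emph{contracted at $\xi$} if $\dim R_\xi=2$ and $\ord_\Gamma$ dominates $R_\xi$. In that case the map to $Y$ is not defined at $\xi$. Conversely, if no curve of $Y_j$ is contracted at $\xi$, then $R_\xi$ dominates a point of $Y_j$, by Zariski's main theorem.

A curve which is contracted at a point of a blow-up of $U'$ is contracted at the image of that point. So we can deal with the curves one at a time. We take those of $Y_0$ first, and then the others in their order of appearance. Let $\Gamma$ be the first curve which is contracted somewhere.

\emph{Step 1: if $\Gamma$ is contracted at $\xi$, then $\ord_\Gamma$ is a toric valuation of $R:=R_\xi$.} By Lemma~\ref{lem:local}(iii), the minimal resolution of $R$ is toric, for any choice of parameters. It maps to $Y_0$. So if $\Gamma$ is a curve of $Y_0$, it appears on this resolution. Otherwise $\ord_\Gamma=\ord_{O'}$ for a closed point $O'$ of some $Y_j$ whose curves are nowhere contracted, and $R$ dominates $O'$. If $\Gamma$ does not appear on the minimal resolution of $R$, then its centre there is a regular point which dominates $O'$ and is dominated by $\ord_{O'}$. This point must be $O'$. Then $R=O'$, and $\ord_\Gamma$ is again toric.

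\emph{Step 2: the locus where $\Gamma$ is contracted.} Let $a\in\Lambda_\xi$ be a primitive vector orthogonal to $\ord_\Gamma$. Consider the generic points $\zeta$ of the subschemes
\[
V(x_i,x_j)\subset\Spec\cO_{U',\xi},\qquad a_i>0>a_j.
\]
The vector $\ord_\Gamma$ is a positive combination of the independent vectors $p_i$ and $p_j$. By Lemma~\ref{lem:local}(i), projection to the coordinates $i,j$ identifies $\Lambda_\xi$ with $\Lambda_\zeta$. By Lemma~\ref{lem:local}(iii), $\Gamma$ is contracted at $\zeta$.

Now let $\eta$ be a stable generization of $\xi$ which lies on none of these subschemes. The degree-zero Laurent monomial $g=ux^a$, or its inverse, belongs to $R_\eta$. Its residue on $\Gamma$ is transcendental over $k(\fp)$. So $\Gamma$ is not contracted at $\eta$.

If $\Gamma$ is contracted at a stable point, then it is contracted at every stable specialization over $\fp$, by the dimension formula. Let $\Sigma$ be the set of stable points of codimension two at which $\Gamma$ is contracted. It is finite, because it consists of generic points of the indeterminacy locus of $U'\dashrightarrow Y$. We have shown that $\Gamma$ is nowhere contracted if $\Sigma$ is empty. We have also shown that the closure of each $\zeta\in\Sigma$ is smooth and has normal crossings with $Z'$ at all its stable points over $\fp$. This then holds everywhere, after enlarging $S$ if $c=3$.

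\emph{Step 3: termination.} For $\zeta\in\Sigma$, let $(a_1,a_2)\in\Lambda_\zeta$ be the vector of Step 2, and put $\delta(\zeta):=|a_1|+|a_2|$. If $\ord_\Gamma=w_1p_1+w_2p_2$, then $\delta(\zeta)=[M:M_\zeta](w_1+w_2)$. Here $w_1+w_2$ is the log discrepancy of the unique stable extension of $\ord_\Gamma$ centred at $\zeta$. So $\delta(\zeta)$ does not depend on the parameters.

Blow up the closure of a point $\zeta\in\Sigma$ with $\delta(\zeta)$ maximal. Let $\zeta'$ be a point of the new set $\Sigma$ on the exceptional divisor, and let $\xi$ be its image. Write $\zeta=V(x_i,x_j)$ at $\xi$, with $a_i>0>a_j$. By Step 2 and maximality, $a_j\leq a_l\leq a_i$ for all $l$.

The point $\zeta'$ is the centre of a stable valuation $w$ extending $\ord_\Gamma$. This valuation agrees with the monomial valuation of weights $w(x_l)$ on monomials, and on $K$ by Step 1, so the two are equal. Hence $\zeta'$ is the generic point of the intersection of the exceptional divisor with the strict transform of some $V(x_l)$. The orders of $g$ along these two divisors are $a_i+a_j$ and $a_l$. They form a non-zero multiple of the primitive vector at $\zeta'$, so they have opposite signs. Therefore
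\[
\delta(\zeta')\leq|a_i+a_j|+|a_l|\leq\max(a_i,-a_j)<\delta(\zeta).
\]
So $\Sigma$ becomes empty after finitely many blow-ups.

It remains to check that each new exceptional divisor restricts to a member of $\cB$. With the notation of Section~\ref{sec:stable} at $\zeta$, its restriction is the toric valuation $p_1+p_2$ of $R:=R_\zeta$.

\emph{Step 4: the curves of the minimal resolution of $R$ belong to $\cB$.} The group $M_\zeta$ has finite index in $M$, so $A_\zeta$ is finite over $R[M_\zeta]$. Hence every prime divisor of $\Spec R$ is, up to scaling, the restriction of a vertical divisor of $U'$. By $(*)$, those which lie over $\fp$ belong to $\cB$.

Realize $R$ on a normal projective model over $O$, and let $\tilde Y$ be the minimal resolution of that model. It is obtained from $Y_0$ by point blow-ups. Suppose that some exceptional curve over $R$ is not in $\cB$, and let $\Theta$ be the last such curve to be created. It is not a curve of $Y_0$, so it is the exceptional curve of a regular point $O'$. By minimality it is not of the first kind on $\tilde Y$, so a point on it is blown up later. The last such blow-up gives a curve $\Theta'$ which meets $\Theta$ on $\tilde Y$ and dominates $O'$. Either $\Theta'$ is a later exceptional curve over $R$, or it is a prime divisor of $\Spec R$ over $\fp$. In both cases $\Theta'\in\cB$. Lemma~\ref{lem:closure} gives $\Theta\in\cB$, a contradiction.

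\emph{Step 5: $p_1+p_2\in\cB$.} Let $v_0,\dots,v_{n+1}$ be the primitive ray generators of the minimal resolution of $R$, or of the blow-up of its closed point if $R$ is regular. Thus $n\geq1$, $p_1=e_1v_0$ and $p_2=e_2v_{n+1}$, with positive integers $e_1,e_2$. The vectors $v_1,\dots,v_n$ belong to $\cB$, by Step 4 or, if $R$ is regular, by Lemma~\ref{lem:closure} applied to $\Gamma$. Repeated use of that lemma shows that every rational ray between two consecutive $v_l$ belonging to $\cB$ also belongs to $\cB$.

By symmetry, we are left with the case where $p_1+p_2$ lies strictly between $v_0$ and $v_1$. Write $v_{n+1}=dv_1-d'v_0$, with $d,d'\geq1$. Then $e_1>e_2d'\geq1$. So the valuation of the divisor $V(x_1)$ restricts to a valuation of $K$ which is not normalized. By $(*)$, $v_0\in\cB$, and hence $p_1+p_2\in\cB$.
\end{proof}

\subsection{Extending the tower.}

\begin{proposition}\label{prop:quotient}
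Suppose that all triples of complexity less than $c$ have resolutions. Then $(X,Z,U\smallsetminus q^{-1}(S))$ has a resolution, where $S$ is the set of Proposition~\ref{prop:tower}.
\end{proposition}

\begin{proof}
If $S\neq\emptyset$, modify $\fq$ over $S$ as in (R1), replace $X$ by the normalized blow-up of $I_S\cO_X$, remove $q^{-1}(S)$ from $U$, and add it to $Z$. The triple is again prepared. The normalized blow-up $X_Y$ of $\fq\cO_X$ is the variety of Section~\ref{sec:model} for the new pair $(Y,B)$. So it is still toroidal, and its boundary contains the inverse image of $Z$. By Proposition~\ref{prop:descent}, it suffices to show that $U_m$ extends.

Let $H=-\sum h_iE_i$ be an ample exceptional $\Q$-divisor on $U_m$. Then $h_i\geq0$, because the sections of a multiple of $H$ are regular functions on $U$. The variety $U_m$ maps to $X_Y$. By (B4), for $n$ large and divisible, it is the blow-up of the part of $X_Y$ over $U$ along the ideal
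\[
\mathfrak h:=\{g\in\cO_{X_Y}\mid\ord_{E_i}(g)\geq nh_i\text{ for all }i\}.
\]
This formula defines an ideal on all of $X_Y$, and the ideal is monomial because the valuations $\ord_{E_i}$ are. Its normalized blow-up is therefore toroidal. Applying (R3), we obtain a model $W$ with $W_U=U_m$, whose boundary contains the closures of the $E_i$.

The divisor $H$ extends to a $\Q$-divisor on $W$ which is ample over $X_Y$. Write $\fq\cO_W=\cO(-G)$. For $b\gg0$, subtracting $bG$ gives a $\Q$-divisor which is ample over $X$ and restricts to $H-bG$ on $U_m$. The components of $G$ are vertical components of the boundary. By Lemma~\ref{lem:extend}(ii), $H$ extends to an ample $\Q$-divisor on a refinement. Finally, we keep only the boundary components which lie over $Z$ or are closures of the $E_i$.
\end{proof}

\section{Strong equivariant resolution: the general case}\label{sec:general}

\subsection{Local quotient morphisms.}

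\begin{lemma}\label{lem:horizontal}
Let $X$ be a normal $T$-variety. There is an ideal $\fb$, which is a finite intersection of valuation ideals of valuations $w_\lambda$ with $\lambda\neq0$, with the following property. If $\Spec A$ is a stable affine open subset of a normal blow-up of $X$ and $\fb A$ is invertible, then $\Frac A_0=K$.
\end{lemma}

\begin{proof}
By (B5), there is an ideal $\fa$ whose normalized blow-up $\tilde X$ maps to a projective model $Y$ of $K$. The stable prime divisors of $\tilde X$ which dominate $Y$ are finite in number, and their valuations have the form $w_{\lambda_i}$. Put
\[
\fb:=\{g\in\cO_X\mid w_{\lambda_i}(g)\geq w_{\lambda_i}(\fa)\text{ for all }i\}\supset\fa.
\]
The ideals $\fa$ and $\fb$ agree on the generic fibre of $\tilde X\to Y$. Hence $w_\lambda(\fa)=w_\lambda(\fb)$ whenever $w_\lambda$ has a centre on $X$.

Let $A$ be as in the statement, and take $\lambda$ in the relative interior of the dual of its weight cone. Let $\eta\in\Spec A$ be the centre of $w_\lambda$. At $\eta$ the ideal $\fa\fb^{-1}$ has value zero, so $\fa$ is invertible there. Thus the map to $Y$ is defined at $\eta$, and it sends $\eta$ to the generic point. Every element of $K$ is therefore a quotient $g/h$ of homogeneous elements of $A$ of a degree $m$ with $\langle m,\lambda\rangle=0$. By the choice of $\lambda$, there is a non-zero $h'\in A$ of degree $-nm$, for some $n\geq1$. Then $g/h=gh^{n-1}h'/h^nh'\in\Frac A_0$.
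\end{proof}

\subsection{Proof of Theorem~\ref{thm:two}.}
We argue by induction on the complexity and then on the dimension, for all tori at once. Let $(X,Z,U)$ be normal and prepared, with divisor $D$ and complexity $c\leq2$.

\emph{Step 1: smoothing along the centres of the $w_\lambda$.} The valuations $w_\lambda$, $\lambda\neq0$, have only finitely many centres on $U$, since on an affine chart the centre is determined by a face of the weight cone. By Lemma~\ref{lem:local}(ii), the closure of such a centre in any SNC pair is smooth and has normal crossings with the divisor. It has smaller dimension than $X$, and complexity at most $c$.

Apply Corollary~\ref{cor:smoothing} to these centres in turn. Each time, we take the whole SNC locus as the open subset of the triple, so that the earlier steps are preserved. After a normal $U$-admissible blow-up, the pair is thus SNC on an open subset $U_1\supset U\cup\Phi$, where $\Phi$ is the union of the closures in $X$ of these centres.

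\emph{Step 2: making $\fb$ invertible outside $\Phi$.} Let $\fb$ be the ideal of Lemma~\ref{lem:horizontal} for this new $X$. Then $V(\fb)\cap U\subset\Phi$. For $N\gg0$, the ideal
\[
\fc:=\fb+\cO(-ND)
\]
is therefore trivial on $U$ and equal to $\fb$ outside $\Phi$.

By Lemma~\ref{lem:local}(ii), applied at the generic points of orbits, $U_1$ is covered by \'etale charts to affine space in which both $\fc$ and $Z$ are monomial. So the normalized blow-up of $\fc|_{U_1}$ is locally \'etale over toric varieties. Let $W_1$ be its resolution (R2). By functoriality, $W_1$ is a $T$-variety, and over each chart it is the pull-back of a toric resolution. Hence $W_1$ and the inverse image of $Z$ form an SNC pair.

The morphism $W_1\to U_1$ is projective and is an isomorphism over $U$. Since $U_1$ is smooth, it has a relatively ample exceptional divisor. By (B4), it is the blow-up of a stable ideal $\mathfrak e$ which is trivial on $U$. Extend $\mathfrak e$ to $X$, and let $X'$ be the normalized blow-up of $\mathfrak e\fc$. This blow-up is $U$-admissible, its pair is SNC over $U_1$, and $\fb$ is invertible on it outside the inverse image of $\Phi$.

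\emph{Step 3: conclusion.} We have $\Phi\subset U_1$. So, by Lemma~\ref{lem:horizontal}, the complement of $W_1$ in $X'$ is covered by finitely many stable affine open subsets $\Spec A$ with $\Frac A_0=K$. Every blow-up of such a subset maps to a normal projective closure of $\Spec A_0$. By Proposition~\ref{prop:quotient}, in which $S$ is empty, every triple on such a blow-up has a resolution. Lemma~\ref{lem:cover} finishes the proof.\qed

\subsection{Proof of Theorem~\ref{thm:three}.}
Replace $Q$ by a normal projective closure. By (B3) and (B5), there is a normal prepared $U$-admissible blow-up of $X$ to which $q$ extends. By Theorem~\ref{thm:two}, Proposition~\ref{prop:quotient} applies. It gives a resolution $\Bl_\fa X$ of $(X,Z,U\smallsetminus q^{-1}(S))$.

Suppose that the fibre $q^{-1}(s)\subset U$ is closed in $X$, for some $s\in S$. It is then open and closed in $(X\smallsetminus U)\cup q^{-1}(S)$. So we may replace $\fa$ by the unit ideal near this fibre and remove $s$ from $S$.\qed

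\subsection{Proof of Corollary~\ref{cor:main}.}
For (i), apply the two theorems with $U$ small enough. For (ii), apply Theorem~\ref{thm:two} to an equivariant completion \cite{Sum74}.

For (iii), apply Theorem~\ref{thm:three} to the smooth locus and to $Q=\Spec\cO(X)^T$. For $s\in S$, the fibre of $X\to Q$ over $s$ meets the singular locus. Its unique closed orbit therefore lies in the singular locus, and this orbit lies in the closure of every orbit of the fibre.

For (iv), by (B3) and Lemma~\ref{lem:cover}, we may assume that $X=\Bl_\fa\Spec A$ is normal and that $T$ acts on $\Spec A$ with finite stabilizers. All orbits in $\Spec A$ are then closed. So the degrees of the homogeneous functions which do not vanish at a given point form a subgroup of finite index in $M$. Hence every point of $X$ is semistable for $\fa\cO_X$, and $X\to Q:=\Proj\bigoplus(\fa^n)_0$ is a geometric quotient. Each fibre which meets $U$ is a single orbit, so it lies in $U$ and is closed in $X$. Thus $S$ is empty in Theorem~\ref{thm:three}.\qed

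\section{The remaining case in complexity three}\label{sec:remaining}

We do not know whether every triple of complexity three has a resolution. Theorem~\ref{thm:three} leaves out the points where the quotient map is not defined, and finitely many fibres. Only the second exception is essential: if $S$ could always be taken empty, the proof of Theorem~\ref{thm:two} would apply unchanged in complexity three. The following example shows what removing $S$ involves.

\begin{example}
Let $Y$ be a smooth quasi-projective threefold, and let $Y'=\Bl_IY$ be smooth. Let $X$ be the blow-up of $Y\times\PP^1$ along $I+(t)$, where $t=0$ defines $Y\times\{0\}$. This is a $\Gm$-variety of complexity three with a quotient morphism to $Y$. Its smooth locus contains $Y\times(\PP^1\smallsetminus\{0\})$ and a line bundle over $Y'$. A projective equivariant resolution preserving both is a smooth birational cobordism between $Y'$ and $Y$. Such a cobordism is the starting point of the proof of weak factorization in characteristic zero \cite{AKMW02}. Theorem~\ref{thm:three} gives one only after modifying $Y$ and $Y'$ over finitely many points of $Y$.
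\end{example}

\end{document}
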